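\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Nontrivial $\lambda$-Intersecting Families of Large Size $m$ Cover at Least $\binom m2$ Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1991, Frankl and F\"uredi conjectured the following sharpening of Fisher's inequality. If $m$ sets have no common point and every two of them share exactly $\lambda\ge1$ points, then at least $\binom m2$ pairs of points are contained in one of the sets. We prove this for every $\lambda$ and every $m$ above an absolute constant, with no assumption on the sizes of the sets. The bound is attained for every $m$. Weighted counts of degrees confine a counterexample to three cases, and we rule these out one at a time.
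\end{abstract}

\section{Introduction}
Fisher's inequality is one of the basic facts about set systems. It says that $m$ distinct sets, every two of which share exactly $\lambda\ge1$ points, use at least $m$ points in total. It goes back to Fisher \cite{fisher} in 1940. De Bruijn and Erd\H os \cite{dbe} proved the case $\lambda=1$ in 1948, and Bose \cite{bose} and Majumdar \cite{majumdar} brought in the linear algebra that gives the general case. Apart from sunflowers, equality holds for symmetric designs and for the $\lambda$-designs of Ryser \cite{ryser} and Woodall \cite{woodall}. The latter have still not been classified.

In 1991, Frankl and F\"uredi \cite{ff} proposed to count pairs of points instead. Call a pair \emph{covered} if one of the sets contains it. They conjectured that if no point lies in all $m$ sets, then at least $\binom m2$ pairs are covered. This implies that there are at least $m$ points. They proved the conjecture for $\lambda=1$. In 2011, Chowdhury \cite{chowdhury} verified further special cases, mainly for sets of equal size with $\lambda\le3$. To our knowledge, the general case has remained open for every $\lambda\ge2$.

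We prove the conjecture for all large $m$, under the weaker hypothesis that the sets do not form a sunflower (Definition \ref{Def:basic}).

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ with the following property. For all $\lambda\ge1$ and $m\ge m_0$, every $\lambda$-intersecting family of $m$ sets that is not a sunflower covers at least $\binom m2$ pairs.
\end{theorem}

Every such family on exactly $m$ points attains the bound. An example is the set $\{1,\dots,m-1\}$ together with the sets $\{i,m\}$ for $i<m$. We do not compute $m_0$, and we do not settle the values $m<m_0$. A counterexample has all its sets of size less than $m$, so the theorem leaves at most finitely many counterexamples up to isomorphism, over all $\lambda$ together.

Similar degree counts appear in Gao's work \cite{gao} on pure partial planes of order 6, which are families with $\lambda=1$. There, a forbidden degree, the sum of the degrees along a line, and two moments of the degrees leave only a few cases to examine. Our counts are weighted, and we use estimates rather than a computer search. The weights are those of Ryser and Woodall. The gap in the degrees is a weighted form of a lemma of Deza \cite{deza}. The use of the Cauchy--Schwarz inequality to bound a support from below goes back to Johnson \cite{johnson}, and it is applied to covered pairs in \cite{chowdhury}.

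Section \ref{Sec:Prelim} introduces the weights and proves the counting lemmas. Section \ref{Sec:Model} sets up a count with two adjustable choices. Section \ref{Sec:Result} treats the three cases, and Section \ref{Sec:Main} shows that there are no others.

\section{Preliminaries}\label{Sec:Prelim}
\begin{definition}\label{Def:basic}
Distinct finite sets $F_1,\dots,F_m$ are \emph{$\lambda$-intersecting} if $|F_i\cap F_j|=\lambda$ for all $i\ne j$. They form a \emph{sunflower} if all these intersections are the same set. Two distinct points are \emph{adjacent} if some $F_i$ contains both. We write $\deg x$ for the number of points adjacent to $x$, and $E$ for the number of ordered adjacent pairs.
\end{definition}

Our goal is $E\ge m(m-1)$. Fix a $\lambda$-intersecting family that is not a sunflower, and let $X$ be its union. Deleting the points that lie in just one set changes no intersection and does not increase $E$. So we assume that \emph{every point lies in at least two sets}. If $|F_i|=\lambda$, then $F_i$ is contained in all the other sets, and the family is a sunflower. Hence $n_i:=|F_i|-\lambda\ge1$, and the sets stay distinct after the deletion.

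Put $F_0=\emptyset$ and $n_0=\lambda$, and call $0,1,\dots,m$ the \emph{members}. Then
\begin{equation}\label{Eq:dist}
|F_i\triangle F_j|=n_i+n_j\qquad(0\le i<j\le m).
\end{equation}
Let $v_i\in\mathbb R^X$ be the indicator vector of $F_i$, and let $w_i=1/n_i\le 1$. For a vector $f$ and a set $S\subseteq X$, write $f(S)=\sum_{x\in S}f_x$, and let $f_S$ be $f$ with the entries outside $S$ set to zero. We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm.

\begin{definition}
Given a set $I$ of at least two members, with all sums taken over $I$, put
\[
W=\sum w_i,\qquad a=\sum w_iv_i,\qquad c=a/W,\qquad u_i=v_i-c,
\]
\[
M=\sum w_iv_iv_i^{T},\qquad P=\sum w_iu_iu_i^T=M-aa^T/W,
\]
\[
p_x=P_{xx}=a_x(1-c_x),\qquad T=\sum_{x\in X}p_x(1-p_x).
\]
\end{definition}

Thus $a_x$ is a weighted degree. Distinct nonadjacent points have $M_{xy}=0$, so $P_{xy}=-a_xa_y/W$.

\begin{lemma}\label{Lem:Proj}
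For $i,j\in I$ we have $\ip{u_i}{u_j}=n_i\one_{i=j}-1/W$. The matrix $P$ is an orthogonal projection of rank $|I|-1$. In particular,
\[
0\le p_x\le1,\qquad p(X)=|I|-1,\qquad \sum_{y\ne x}P_{xy}^2=p_x(1-p_x).
\]
For every vector $f$, we have $|Pf|^2=\sum w_i\ip{u_i}f^2\le\sum w_i\ip{v_i}f^2$.
\end{lemma}
\begin{proof}
By \eqref{Eq:dist}, the $v_i$ have the same mutual distances as orthogonal vectors of squared lengths $n_i$. So they are affinely independent, and we may compute $\ip{u_i}{u_j}$ using those orthogonal vectors. Their weighted mean has inner product $1/W$ with each of them and with itself, which gives the formula. Since $\sum w_iu_i=0$, it follows that $Pu_j=u_j$. Hence $P$ is the orthogonal projection onto the span of the $u_i$. The last inequality says that a variance is at most a second moment.
\end{proof}

\begin{definition}
A point is \emph{heavy} if $a_x>W/2$, and \emph{light} otherwise. Let $H$ be the set of heavy points, and let $b_x=\min(a_x,W-a_x)$. For every member $i$, put $G_i=F_i\triangle H$ and $\mu_i=(|G_i|-n_i)/2$. Put $\bar\mu=\sum_{i\in I}w_i\mu_i/W$.
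\end{definition}

\begin{lemma}\label{Lem:Gap}
We have $p_x\le b_x\le2$ and $b_x\le(1+4/W)p_x$. In particular, no weighted degree lies strictly between $2$ and $W-2$.
\end{lemma}
\begin{proof}
We have $p_x=b_x(W-b_x)/W$ and $W-b_x\ge W/2$. So $b_x\le2p_x\le 2$, and $b_x/p_x=1+b_x/(W-b_x)\le1+4/W$.
\end{proof}

\begin{lemma}\label{Lem:Sum}
Distinct members satisfy $|G_i\cap G_j|=\mu_i+\mu_j$. Moreover,
\[
b(G_i)=\one_{i\in I}+W(\mu_i+\bar\mu),\qquad |b|^2=W+2W^2\bar\mu.
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Eq:dist}, as $G_i\triangle G_j=F_i\triangle F_j$. Next, $b=\sum_{j\in I}w_j\one_{G_j}$. So $b(G_i)=\sum_{j\in I}w_j|G_i\cap G_j|$ and $|b|^2=\sum_{i\in I} w_ib(G_i)$. Now substitute $|G_i|=n_i+2\mu_i$.
\end{proof}

\begin{lemma}\label{Lem:Moment}
If $I$ consists of all the members, then
\[
E\ge m^2+T\,(m+|p|^2-W^2)-4Wm.
\]
\end{lemma}
\begin{proof}
Put $d_x=1-c_x\in[0,1]$ and
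\[
L_{xy}=Wd_xd_yM_{xy}=Wd_xd_yP_{xy}+p_xp_y.
\]
This vanishes on distinct nonadjacent points, so $E\ge\sum_{x\ne y}(2L_{xy}-L_{xy}^2)$. Since $d^TPd\ge0$ and $L_{xx}\le Wp_x$, we have $\sum_{x\ne y}L_{xy}\ge m^2-Wm$. Expanding the square and using Lemma \ref{Lem:Proj},
\[
\sum_{x\ne y}L_{xy}^2\le W^2T+2W|p|^2+|p|^4.
\]
Finally, $|p|^2=m-T\le m$, and $2m^2-|p|^4=m^2+T(m+|p|^2)$.
\end{proof}

\section{Counting Model}\label{Sec:Model}
Lemma \ref{Lem:Moment} will handle families with large $T$. The other families resemble the extremal examples, and for them we need a count with no additive error. It depends on a member $e$ and a partition $X=Y\cup Z$, both to be chosen in Section \ref{Sec:Result}.

In this section, $I$ consists of all members except $e$, and $W,a,c,P,p$ refer to this $I$. Put $u=v_e-c$.

\begin{lemma}\label{Lem:Extra}
We have $\ip u{u_j}=0$ for all $j\in I$, and $|u|^2=n_e+1/W$. The projection belonging to the set of all members is $P+uu^T/|u|^2$.
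\end{lemma}
\begin{proof}
By \eqref{Eq:dist} and Lemma \ref{Lem:Proj}, $2\ip u{u_j}=|u|^2-n_e-1/W$ for every $j\in I$. The weighted mean of the left side is zero, so both sides vanish. Adding the member $e$ enlarges the range of the projection by the span of $u$.
\end{proof}

Suppose that $u_Y\ne0$, and regard $\xi=u_Y/|u_Y|$ as a unit vector in $\mathbb R^Y$. Let $\Pi$ be the orthogonal projection of $\mathbb R^Y$ onto $\xi^\perp$. Let $Q$ be the $Y\times Y$ block of $\mathrm{Id}-P$. Since $Pu=0$, we may define
\[
\theta=|P\xi|^2=\frac{|Pu_Z|^2}{|u_Y|^2}\in[0,1],\qquad \kappa=\frac{1-\theta}{|u_Y|^2}.
\]
Also put
\[
C=\Pi Q\Pi,\qquad h=\Pi Q\xi,\qquad R=Q-\kappa u_Yu_Y^T=C+\xi h^T+h\xi^T.
\]
For $x\in Z$, let $z_x$ be the squared distance from $(P_{xy})_{y\in Y}$ to the line spanned by $\xi$. Let $N$ be the number of ordered pairs of distinct nonadjacent points of $Y$. Let $E_Z$ be the number of ordered adjacent pairs with at least one point in $Z$.

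\begin{lemma}\label{Lem:Model}
The following statements hold.
\begin{enumerate}
\item[(1)] $E-m(m-1)\ge(2m-1)\big(\tr C-p(Z)-\theta\big)-N+E_Z$.
\item[(2)] $\tr C=\|C\|^2+|h|^2+z(Z)$ and $\|R\|^2=\|C\|^2+2|h|^2$. Also $|h|^2\le\theta$, and $h_x^2\le C_{xx}$ for $x\in Y$.
\item[(3)] If $x,y\in Y$ are distinct and nonadjacent, then one of them, say $y$, is outside $F_e$, and $R_{xy}=a_y(a_x+\kappa u_x)/W$. Here $u_x$ denotes the $x$-entry of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|Y|=\tr Q+p(Y)=(\tr C+1-\theta)+(m-1-p(Z))$. Also $E=|Y|(|Y|-1)-N+E_Z$, and
\[
|Y|(|Y|-1)\ge m(m-1)+(2m-1)(|Y|-m).
\]
This gives (1).

As $\mathrm{Id}-P$ is idempotent, $Q=Q^2+P_{YZ}P_{YZ}^T$, where $P_{YZ}$ is the $Y\times Z$ block of $P$. Hence
\[
C=C^2+hh^T+\Pi P_{YZ}P_{YZ}^T\Pi.
\]
The trace and the diagonal of this identity give the first and last claims of (2). The matrices $C$, $\xi h^T$ and $h\xi^T$ are mutually orthogonal, which gives $\|R\|^2$. Finally, $h=-\Pi(P\xi)_Y$, so $|h|^2\le\theta$.

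For (3), note that $Q_{xy}=a_xa_y/W$ and that the $y$-entry of $u$ is $-a_y/W$.
\end{proof}

\section{Case Results}\label{Sec:Result}
Throughout this section we consider a sequence of counterexamples, with $E<m(m-1)$ and $m\to\infty$. All estimates $o(\cdot)$ and $O(\cdot)$ are along this sequence and are uniform over points and members. A \emph{clique} is a set of pairwise adjacent points. A counterexample has no clique of size $m$, so $n_i<m$ for every member $i$.

\subsection{The family is close to a sunflower}
Here $I$ is the set of all members.

\begin{proposition}\label{Prop:Sun}
For fixed $\eps>0$, the sequence cannot satisfy both $W^2\ge m/2$ and $2\bar\mu\le1-\eps$.
\end{proposition}
\begin{proof}
Suppose that it does. Each $2\mu_i$ is an integer. If some $\mu_i<0$, then all other members have $\mu_j\ge|\mu_i|\ge\frac12$. This gives $2\bar\mu\ge1-2/W$, a contradiction. So all $\mu_i\ge0$, and some $\mu_i$ is zero. By Lemma \ref{Lem:Sum}, all the $\mu_i$ are integers.

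Let $I_0=\{i:\mu_i=0\}$ and $I_1=I\setminus I_0$. The sets $G_i$ with $i\in I_0$ are pairwise disjoint. If $I_1$ were empty, then $F_i$ would be the disjoint union of $H=G_0$ and $G_i$ for each $i\geq1$, and the family would be a sunflower. So $I_1\neq\emptyset$.

Put $\beta=W\bar\mu=\sum_{j\in I_1}\mu_j/n_j\le W/2$. Then $I_0$ has total weight at least $W/2$. For $i\in I_0$, Lemmas \ref{Lem:Gap} and \ref{Lem:Sum} give $n_i=|G_i|\ge(1+\beta)/2$. Hence
\[
|I_0|\ge W(1+\beta)/4.
\]
For $j\in I_1$, the set $G_j$ meets each $G_i$ with $i\in I_0$ in $\mu_j$ points. So
\begin{equation}\label{Eq:big}
|G_j|\ge|I_0|\mu_j,\qquad \mu_j\le n_j/(|I_0|-2)=O(m/|I_0|).
\end{equation}

For $j\ne0$, the set $K_j=G_j\setminus H\subseteq F_j$ is a clique of size $|G_j|-\mu_j-\mu_0$. The set $K_0=H$ is also a clique, since each heavy point lies in members carrying more than half of the weight. Suppose that $k$ nonzero members of $I_1$ satisfy $|G_j|\ge\Lambda\mu_j$, where $\Lambda\to\infty$, $\mu_0=o(\Lambda)$ and $k=o(\Lambda^2)$. Since $|K_i\cap K_j|\le\mu_i+\mu_j$, inclusion--exclusion over these members gives
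\begin{equation}\label{Eq:bonf}
E\ge\sum_j\big(|K_j|(|K_j|-1)-2k\mu_j^2\big)\ge(1-o(1))k\Lambda^2.
\end{equation}

First suppose that $|I_1|\ge m/2$. At least half of the members of $I_1$ have $\mu_j/n_j\le2\beta/|I_1|$. Combining this with \eqref{Eq:big}, these members satisfy $|G_j|\ge\Lambda\mu_j$, where
\[
\Lambda^2=|I_0||I_1|/(2\beta)\ge Wm/16.
\]
Also $\mu_0=O(m/W)=o(\Lambda)$. Taking $k=\lfloor m/5\rfloor$ in \eqref{Eq:bonf} gives $E/m^2\to\infty$, a contradiction.

So $|I_0|>m/2$, and all $\mu_j$ are $O(1)$. If $|I_1|\ge6$, then \eqref{Eq:bonf} with $k=5$ and $\Lambda=m/2$ gives $E>m^2$. Hence $|I_0|\ge m-4$. Two members of $I_1$ would now give two cliques of size at least $m-O(1)$ with $O(1)$ common points, so again $E>m^2$.

Thus $I_1=\{j\}$ and $|I_0|=m$. If $j=0$, then $H$ is a clique of size at least $m$. If $j\ne0$, then $|H|=\lambda\ge1$, and $F_i=H\cup G_i$ for each of the $m-1$ nonzero members $i\in I_0$. Take one point of $H$, and one point of $G_i\cap G_j$ for each such $i$. These points form a clique of size $m$, which is the final contradiction.
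\end{proof}

In the next two cases we assume that, for the set of all members,
\begin{equation}\label{Eq:near}
T=O(W),\qquad W^2\le(1+o(1))m.
\end{equation}
Then $|p|^2=m-O(W)$. So some $p_x$ is $1-o(1)$, and $W\ge4p_x\ge4-o(1)$. Removing a member $e$ changes $W$ by at most $1$. By Lemma \ref{Lem:Extra}, it changes $p$ by $1$ in the $\ell_1$ norm. So \eqref{Eq:near}, the estimate $|p|^2=m-O(W)$, and $W\ge2$ all hold in the notation of Section \ref{Sec:Model}. We use that notation for the rest of this section.

\subsection{The ratio $m/W^2$ tends to infinity}
\begin{proposition}\label{Prop:Inf}
The sequence cannot satisfy both \eqref{Eq:near} and $m/W^2\to\infty$.
\end{proposition}
\begin{proof}
Choose $e$ with $n_e$ smallest. Let $\eta=10^{-4}$, $Z=\{x:a_x<\eta\}$ and $Y=X\setminus Z$. Put $s=m/W^2$. For $x\in Z$, let $r_x$ be the number of $j\in I$ with $x\in F_j$.

Every entry of $u$ satisfies $|u_x|\ge c_x(1-c_x)=p_x/W$. Also $p(Z)\le2T=o(m)$. Hence $|u_Y|^2\ge s/2$, and $\kappa=o(1)$.

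Fix $j\in I$, and consider the terms of the sum $\ip u{u_j}=0$. The term of $x$ is $-p_x/W$ if $x\in F_j\triangle F_e$. Otherwise it is $u_x^2\ge p_x^2/W^2$. Since $|F_j\triangle F_e|\le2n_j$, the positive terms add up to at most $2n_j/W$. Therefore $(|p|^2-2n_j)/W^2\le2n_j/W$, which gives
\[
n_j\ge m/(4W).
\]
The absolute values of all the terms add up to at most $4n_j/W$. The entries of $u_j$ on $F_j\cap Z$ are at least $\frac12$, so
\[
|\ip{v_j}{u_Z}|\le\min\big(8n_j/W,\ |F_j\cap Z|\big).
\]
By Lemma \ref{Lem:Proj}, $|Pu_Z|^2\le8r(Z)/W$, and thus $\theta\le16Wr(Z)/m$. Moreover, $p_x\le a_x\le4Wr_x/m$ for $x\in Z$. Hence
\begin{equation}\label{Eq:need}
2m\big(p(Z)+\theta\big)\le40W\,r(Z).
\end{equation}

Next we bound the degrees in $Z$. For nonzero $j\in I$, we have $c(F_j)=\lambda$ if $e\ne0$, by Lemma \ref{Lem:Proj}. If $e=0$, then $c(F_j)=\lambda+1/W$, by Lemma \ref{Lem:Extra}. So for $x\in F_j$,
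\[
\sum_{y\in F_j\setminus\{x\}}(1-c_y)\ge n_j-2\ge n_j/2.
\]
For $x\in Z$, consider the numbers
\[
(1-c_y)M_{xy}=(1-c_y)P_{xy}+a_xp_y/W\qquad(y\ne x).
\]
They vanish unless $y$ is adjacent to $x$, and their sum is at least $r_x/2$. The sum of their squares is at most $2a_x(1+\eta s)\le8Wr_x(1+\eta s)/m$. By the Cauchy--Schwarz inequality,
\[
\deg x\ge\frac{s}{32(1+\eta s)}\,Wr_x\ge40Wr_x.
\]
With \eqref{Eq:need}, this gives $E_Z\ge2m(p(Z)+\theta)$.

Finally, $u_x\ge-a_x/W$ and $\kappa=o(1)$. So Lemma \ref{Lem:Model}(3) gives $R_{xy}\ge\eta^2/(2W)$ for distinct nonadjacent $x,y\in Y$. By Lemma \ref{Lem:Model}(2),
\[
N\le4\eta^{-4}W^2\|R\|^2\le8\eta^{-4}W^2\tr C\le m\tr C.
\]
Lemma \ref{Lem:Model}(1) now gives $E\ge m(m-1)$, a contradiction.
\end{proof}

\subsection{The ratio $m/W^2$ has a finite limit}
\begin{proposition}\label{Prop:Fin}
The sequence cannot satisfy both \eqref{Eq:near} and $m/W^2\to\sigma\in[1,\infty)$.
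\end{proposition}
\begin{proof}
We proceed in four phases. Note that $W\to\infty$.

\medskip\noindent\textbf{Phase 1: the members.}
By Lemma \ref{Lem:Gap}, removing a member does not change $H$, and so it does not change the $G_i$ or the $\mu_i$. Choose $e$ with $\mu_e$ smallest. Since $\mu_j+\mu_e\ge0$, every $j\in I$ has $\mu_j\ge0$.

Changing the signs of the heavy coordinates turns $u_j$, $u$ and $P$ into
\[
\tilde u_j=\one_{G_j}-b/W,\qquad \tilde u=\one_{G_e}-b/W,\qquad \tilde P=\sum_{j\in I} w_j\tilde u_j\tilde u_j^T.
\]
This does not affect $\theta$ or the numbers $z_x$.

By Lemma \ref{Lem:Gap}, $b_x\le1+o(1)$ and $|b|^2=(1+o(1))m$. By Lemma \ref{Lem:Sum}, $2\bar\mu\to\sigma$ and
\begin{equation}\label{Eq:ub}
\ip{\tilde u_j}b=W(\mu_j-\bar\mu).
\end{equation}
Thus $\sum_{j\in I}w_j(\mu_j-\bar\mu)^2\le|b|^2/W^2=O(1)$, while the total weight tends to infinity. It follows that some member has $\mu_j=\sigma/2$, and that $\sigma$ is an integer. As $\mu_i+\mu_j$ is always an integer, a member with $\mu_i=0$ can exist only if $\sigma\ge2$.

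For $j\in I$, put
\[
\gamma_j=b(G_j)=(1+o(1))W(\mu_j+\sigma/2)\ge W/3.
\]
Then $\mu_j=O(\gamma_j/W)$ and $n_j=|G_j|-2\mu_j\ge\gamma_j/3$. Hence $w_j=O(1/W)$ and $w_j|G_j|\le2$. Also $b(G_e)=W(\mu_e+\bar\mu)=O(W)$.

\medskip\noindent\textbf{Phase 2: the pairs inside $Y$.}
Fix $\eps=10^{-5}/\sigma$ and $\eps_1=\eps^2/16$. Let $Y_0=\{x:p_x\ge\frac12\}$, so that $|Y_0|=m+O(W)$. Let $Y$ be the set of points adjacent to at least $(1-\eps_1)m$ points of $Y_0$, and let $Z=X\setminus Y$.

By Lemma \ref{Lem:Proj}, a point $x$ with $a_x>0$ is nonadjacent to at most
\[
4W^2p_x(1-p_x)/a_x^2
\]
other points of $Y_0$. Since $a_x\ge p_x$, the set $Y$ contains every point with $p_x\ge1-\eps_1/10$. It also contains every heavy point. So $Z$ consists of light points, and
\[
p(Z)\le b(Z)=O(T)=O(W).
\]
The same bound shows that $Y_0$ contains only $O(W^2T)=o(m^2)$ nonadjacent pairs. As $E<m^2$, we get $|Y\setminus Y_0|=o(m)$. So each point of $Y$ is nonadjacent to at most $2\eps_1m$ points of $Y$. For $x\in Z$, let $\varphi_xm$ be the number of points of $Y$ adjacent to $x$. Then
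\[
\varphi_x\le1-\eps_1/2,\qquad E_Z\ge2m\,\varphi(Z).
\]

Put $Y'=Y\setminus G_e$, $g=|Y\cap G_e|$ and $\pi=b_{Y'}/W$. Since $b(Z)+b(G_e)=O(W)$, we have
\[
|\pi|^2=\sigma+o(1),\qquad |u_Y|^2=(1+o(1))(\sigma+g).
\]
In particular, $\kappa\le2$.

Call $x\in Y$ \emph{regular} if $R_{xx}\le\eps$, that is, if $p_x+\kappa u_x^2\ge1-\eps$. For a regular point $x$, we claim that $a_x+\kappa u_x\ge1-\eps-o(1)$, and that $a_x\ge1-\eps-o(1)$ if $x\notin F_e$. This is clear if $x$ is heavy. If $x$ is light and outside $F_e$, then $u_x=o(1)$. If $x\in F_e$, then $u_x\ge u_x^2$. The claim follows in each case.

By Lemma \ref{Lem:Model}(3), distinct nonadjacent regular points therefore have $R_{xy}\ge(1-3\eps)/W$. An irregular point $x$ is in at most $4\eps_1m=\eps^2m/4\le mR_{xx}^2$ of the pairs counted by $N$. Since $W^2\le(1+o(1))m$,
\[
N\le(1+7\eps)m\|R\|^2\le(2m-1)(\|C\|^2+|h|^2)+15\eps m\theta.
\]

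The last term can be dropped when $g=0$. In that case all entries of $\xi$ have absolute value at most $2/W$, so $C_{xx}=R_{xx}+o(1)$. Regular points then have $h_x^2\le C_{xx}\le\eps+o(1)$. Hence distinct nonadjacent regular points have
\[
C_{xy}\ge R_{xy}-5\sqrt\eps/W\ge0.9/W.
\]
Irregular points have $C_{xx}\ge\eps/2$. The same count, with $C$ in place of $R$, gives $N\le\frac32m\|C\|^2$.

By parts (1) and (2) of Lemma \ref{Lem:Model}, we reach a contradiction once we prove
\begin{equation}\label{Eq:goal}
\varphi(Z)+z(Z)\ge b(Z)+(1+8\eps\one_{g\ge1})\,\theta.
\end{equation}

\medskip\noindent\textbf{Phase 3: the points of $Z$.}
Call $j\in I$ \emph{poor} if $b(G_j\cap Z)>W^{-1/4}\gamma_j$, and \emph{good} otherwise. Distinct $i,j\in I$ have $b(G_i\cap G_j)\le3(\gamma_i+\gamma_j)/W$. So if $k\le W^{3/4}/6$, any $k$ poor members give
\[
b(Z)\ge\sum_j\big(W^{-1/4}-3k/W\big)\gamma_j\ge kW^{3/4}/6.
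\]
As $b(Z)=O(W)$, there are at most $6b(Z)/W^{3/4}$ poor members. In particular, there are none if $b(Z)<\sqrt W$. A poor member has $\gamma_j=O(W^{5/4})$, so $\mu_j=O(W^{1/4})$.

For $x\in Z$, let $b'_x$ be the total weight of the good members containing $x$. Since $w_j|G_j|\le2$,
\begin{equation}\label{Eq:bprime}
b'(Z)=(1-o(1))\,b(Z).
\end{equation}
For a good member, $b(G_j\cap G_e)\le4\mu_j$, and so $b(G_j\cap Y')=(1-o(1))\gamma_j$.

Let $x\in Z$ with $b'_x>0$. Define a vector $f\in\mathbb R^{Y'}$ and a number $t_x$ by
\[
f_y=\sum_{j\in I:\ x,y\in G_j}w_j=\tilde P_{xy}+b_x\pi_y,\qquad t_x=\ip f\pi/\sqrt\sigma.
\]
Then $t_x=O(1)$, and
\begin{equation}\label{Eq:t}
t_x\ge(1-o(1))\sum_{j\text{ good}:\ x\in G_j}w_j\,\frac{\mu_j+\sigma/2}{\sqrt\sigma}.
\end{equation}
On $Y'$ we have $\tilde u=-\pi$. So the squared distance from $f$ to the line spanned by $\pi$ is at most $z_x$, and $|f|^2\le(1+o(1))t_x^2+z_x$. The entries of $\pi$ are at most $(1+o(1))/W$. By the Cauchy--Schwarz inequality, the support of $f$ has size at least
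\[
(1-o(1))\,m\,t_x^2/(t_x^2+z_x).
\]

Almost all points of this support are adjacent to $x$. The light ones certainly are. A heavy point that is not adjacent to $x$ lies in $G_i$ for every member $i$ with $x\in F_i$. Let $j$ be a good member containing $x$ with $\mu_j$ largest, and let $i$ be any other member containing $x$. Then $i$ is good, poor or equal to $e$. So the number of such heavy points is at most
\[
\mu_i+\mu_j\le2\mu_j+O(W^{1/4})=o(\gamma_j).
\]
The support contains $G_j\cap Y'$, which has at least $\gamma_j/3$ points. Therefore
\begin{equation}\label{Eq:phi}
\varphi_x\ge(1-o(1))\frac{t_x^2}{t_x^2+z_x}.
\end{equation}

Take any $t$ with $0<t\le\min(t_x,1)$, and put $\psi=t^2/(t^2+z_x)$. By \eqref{Eq:phi}, $\varphi_x\ge(1-o(1))\psi$, and so $\psi\le1-\eps_1/3$. We have the identity
\[
\psi+z_x-t=(\psi-t)^2/\psi+t(1-t).
\]
If $t\le1-\eps_1/6$, the second term is at least $t\eps_1/6$. Otherwise the first term is at least $\eps_1^2/36$. Also $\psi+z_x=\psi+t^2/\psi-t^2\ge2t-t^2$. Hence, with $\zeta=\eps_1^2/40$,
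\begin{equation}\label{Eq:point}
\varphi_x+z_x\ge(1+\zeta)t\qquad\text{and}\qquad\varphi_x+z_x\ge(1-o(1))(2t-t^2).
\end{equation}

The fraction in \eqref{Eq:t} is at least $1$ if $\mu_j\ge\frac12$. It is at least $1/\sqrt2$ if $\mu_j=0$, since then $\sigma\ge2$. By Lemma \ref{Lem:Sum}, at most one member containing $x$ has $\mu_j=0$, and its weight is $o(1)$. If $b'_x\ge0.1$, we may thus use the first bound of \eqref{Eq:point} with $t=(1-o(1))b'_x$. If $b'_x<0.1$, we use the second bound with $t=0.7b'_x$. In all cases, including $b'_x=0$,
\begin{equation}\label{Eq:generic}
\varphi_x+z_x\ge(1+\zeta/2)\,b'_x\qquad(x\in Z).
\end{equation}

\medskip\noindent\textbf{Phase 4: the term $\theta$.}
For $j\in I$, let $\ell_j=|G_j\cap G_e|=\mu_j+\mu_e$. For $x\in Z\cap G_e$, let
\[
\Theta_x=\sum_{j\in I:\ x\in G_j}w_j\ell_j,
\]
and let $\Theta$ be the sum of these numbers. As in Lemma \ref{Lem:Proj},
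\[
|\tilde P\one_{Z\cap G_e}|^2\le\sum_{j\in I}w_j|G_j\cap G_e\cap Z|^2\le\Theta.
\]
Since $\tilde u_Z=\one_{Z\cap G_e}-b_Z/W$ and $|b_Z|^2\le2b(Z)$, the triangle inequality gives
\begin{equation}\label{Eq:theta}
\theta\le(1+o(1))\frac{\Theta}{\sigma+g}+o(1)\,b(Z).
\end{equation}
Passing to a subsequence, we are in one of three situations.

\smallskip\noindent\emph{(a) $b(Z)\ge\sqrt W$.}
Here $\theta\le1=o(b(Z))$. So \eqref{Eq:goal} follows from \eqref{Eq:bprime} and \eqref{Eq:generic}.

\smallskip\noindent\emph{(b) $b(Z)<\sqrt W$ and $g\ge\sqrt W$.}
There are no poor members, so $b'_x=b_x>0$ on $Z$. Since $\ell_j\le2\mu_j$, \eqref{Eq:t} gives $\Theta_x=O(t_x)$. Since $t_x=O(1)$, \eqref{Eq:point} gives $t_x=O(\varphi_x+z_x)$. By \eqref{Eq:theta} and \eqref{Eq:generic}, $\theta\le o(1)(\varphi(Z)+z(Z))$. Now \eqref{Eq:goal} follows from \eqref{Eq:generic}.

\smallskip\noindent\emph{(c) $b(Z)<\sqrt W$ and $g<\sqrt W$.}
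Again there are no poor members. Moreover,
\[
0\le W(\mu_e+\bar\mu)=b(G_e)\le3\sqrt W.
\]
So $\mu_e=-\sigma/2$ and $\ell_j=\mu_j-\sigma/2$. For $x\in Z\cap G_e$, put $\nu_x=b_x+\Theta_x/\sigma$. Then \eqref{Eq:t} gives $t_x\ge(1-o(1))\nu_x$.

We claim that $\nu_x\le1+o(1)$. By \eqref{Eq:ub},
\[
(\tilde Pb)_x=W\sum_{j\in I:\ x\in G_j}w_j(\mu_j-\bar\mu)=W(\Theta_x+o(1)).
\]
By Lemma \ref{Lem:Proj}, $(\tilde Pb)_x\le2+\sqrt{p_x(1-p_x)}\,|b|$. Each member containing $x$ has $\ell_j\ge1$, so $p_x\le b_x\le\Theta_x$. Hence
\[
\Theta_x^2\le\sigma\Theta_x(1-p_x)+o(1).
\]
This gives $\Theta_x\le\sigma(1-p_x)+o(1)$. The claim follows because $b_x=p_x+o(1)$.

We can therefore apply \eqref{Eq:point} with $t=(1-o(1))\nu_x$ on $Z\cap G_e$. On the rest of $Z$ we use \eqref{Eq:generic}. Summing,
\[
\varphi(Z)+z(Z)\ge(1+\zeta/2)\big(b(Z)+\Theta/\sigma\big).
\]
Since $8\eps\le1/\sigma$, we have $(1+8\eps\one_{g\ge1})/(\sigma+g)\le1/\sigma$. So \eqref{Eq:theta} gives \eqref{Eq:goal} in this situation as well.
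\end{proof}

\subsection{Summary}
A sequence of counterexamples with $W^2\ge m/2$ must have $2\bar\mu\ge1-o(1)$. No sequence of counterexamples satisfies \eqref{Eq:near}: after passing to a subsequence, $m/W^2$ would have a limit in $[1,\infty]$, and both kinds of limit have been excluded.

\section{Main Theorem}\label{Sec:Main}
It remains to show that every sequence of counterexamples falls under Section \ref{Sec:Result}.

\begin{theorem*}[\ref{thm:main}]
There is an absolute constant $m_0$ with the following property. For all $\lambda\ge1$ and $m\ge m_0$, every $\lambda$-intersecting family of $m$ sets that is not a sunflower covers at least $\binom m2$ pairs.
\end{theorem*}
\begin{proof}
Otherwise there is a sequence of counterexamples with $m\to\infty$, in which $\lambda$ may vary. Let $I$ be the set of all members. Since $E<m^2$, Lemma \ref{Lem:Moment} gives
\begin{equation}\label{Eq:last}
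T\,(m+|p|^2-W^2)\le4Wm.
\end{equation}
Passing to a subsequence, we have one of two cases.

\medskip\noindent\textbf{Case 1:} $W^2<m/2$.

By \eqref{Eq:last}, $T\le8W$. So \eqref{Eq:near} holds.

\medskip\noindent\textbf{Case 2:} $W^2\ge m/2$.

By Proposition \ref{Prop:Sun}, $2\bar\mu\ge1-o(1)$. Lemmas \ref{Lem:Gap} and \ref{Lem:Sum} then give
\[
m\ge|p|^2\ge(1-o(1))|b|^2\ge(1-o(1))W^2.
\]
Hence $W^2\le(1+o(1))m$ and $m+|p|^2-W^2\ge(1-o(1))m$. By \eqref{Eq:last}, $T=O(W)$. So \eqref{Eq:near} holds here too.

\medskip
Along a further subsequence, $m/W^2$ tends to infinity or to a finite limit $\sigma\ge1$. The first possibility contradicts Proposition \ref{Prop:Inf}, and the second contradicts Proposition \ref{Prop:Fin}.
\end{proof}

\end{document}
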